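\documentclass[10pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{claim}{section}
\newtheorem{problem}{Problem}

\begin{document}

\title{A short proof of the chromatic bound for graphs with small clique number and large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Li that an $n$-vertex $K_r$-free graph with minimum degree at least $\frac{2r-5}{2r-3}n$ has chromatic number at most $r+1$. The case $r=3$ contains the four-color theorem of Brandt and Thomass\'e for dense triangle-free graphs. The earlier proof rests on a structure theorem for Andr\'asfai and Vega graphs and on a computer-generated list of regular graphs. We need neither. Our argument takes two nonadjacent vertices with the fewest common neighbors, and compares this number with the sum of the degrees on a hexagon.
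\end{abstract}

\section{Introduction}\label{sec:introduction}

In 1973, Erd\H{o}s and Simonovits \cite{ES} asked how large a minimum degree forces a triangle-free graph to have small chromatic number. Their paper contains a construction of Hajnal, which shows that minimum degree $(\frac13-o(1))n$ gives no bound at all, and they conjectured that three colors suffice above $\frac n3$. H\"aggkvist \cite{Hag} refuted the conjecture with a $10$-regular blow-up of the Gr\"otzsch graph on $29$ vertices. Brandt and Pisanski \cite{BP} extended this example to an infinite family, the Vega graphs. In 2002, Brandt \cite{B02} showed that four colors suffice for regular maximal triangle-free graphs of degree above $\frac n3$, and Thomassen \cite{Tho} bounded the chromatic number for minimum degree $(\frac13+\varepsilon)n$. Brandt and Thomass\'e \cite{BT} then classified the maximal triangle-free graphs with minimum degree above $\frac n3$. They are blow-ups of Andr\'asfai graphs or Vega graphs, and so four colors always suffice. Goddard and Lyle \cite{GL} and Nikiforov \cite{Nik} carried this bound over to $K_r$-free graphs. The threshold itself was left open.

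\begin{problem}[\cite{BT}]\label{problem1}
How many colors can an $n$-vertex triangle-free graph with minimum degree $\frac n3$ require?
\end{problem}

\L uczak and Thomass\'e \cite{LT} showed that the answer is at most $1665$. Recently, Li and Li \cite{LL} showed that it is four, and proved the following more general statement.

\begin{theorem}[\cite{LL}]\label{thm-main}
Let $r\geq3$. If $G$ is a $K_r$-free graph on $n$ vertices and $\delta(G)\geq\frac{2r-5}{2r-3}n$, then $\chi(G)\leq r+1$.
\end{theorem}

The proof in \cite{LL} starts from the strengthening of the Brandt--Thomass\'e classification by \L uczak, Polcyn, and Reiher \cite{LPR}. The graphs not covered by it are colored with the help of the computer-generated list of the twelve $4$-regular triangle-free graphs on $12$ vertices. A decomposition theorem quoted from \cite{B01,GL} then handles $r\geq4$. Even under the strict inequality $\delta(G)>\frac n3$, the proofs of $4$-colorability that we know of pass through the classification.

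In this paper we prove Theorem~\ref{thm-main} from first principles. No earlier result is used. The idea for $r=3$ is as follows. Suppose that $G$ is maximal triangle-free and not $4$-colorable, and let $\kappa$ be the least number of common neighbors of two nonadjacent vertices. One degree count shows that $G$ becomes $3$-colorable after deleting at most $\kappa$ vertices. This yields a hexagon whose two sides each use all three colors. A second degree count shows that at most $\kappa$ vertices have fewer neighbors on this hexagon than the coloring allows. Both exceptional sets are so small that we can choose common neighbors outside them, and a few such choices give a contradiction.

Several ingredients have appeared before. Induced hexagons and dominating stars go back to Brandt \cite{B02}, and hexagons are central in \cite{BT,LPR}. Degrees are summed over a hexagon in \cite{LPR,LL}. The parameter $\kappa$ is the minimum common degree studied by Wang, Yang, and Zhao \cite{WYZ}, who bound it from below in terms of $\delta(G)$. Both of our degree counts are known inside blow-ups of Vega graphs; see \cite[Fact~4.1 and Proposition~4.3]{BMM} and the references there. What appears to be new is the use of $\kappa$ as an upper bound for the exceptional sets, which makes the classification unnecessary. For $r\geq4$ we follow the known inductive scheme \cite{B01,GL,Nik} and include a short proof of the lemma it needs.

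Graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, and $d(v)=|N(v)|$. For a vertex set $X$, the set of \emph{common} neighbors of $X$ is $N(X)=\bigcap_{x\in X}N(x)$, and we abbreviate $N(\{u,v\})$ to $N(u,v)$. The number of neighbors of $v$ in a subgraph $H$ is $d_H(v)$. A $K_r$-free graph is \emph{maximal} if adding any new edge creates a $K_r$. Adding edges decreases neither $\delta$ nor $\chi$, so it suffices to prove Theorem~\ref{thm-main} for maximal graphs.

Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:remarks} comments on its sharpness and scope.

\section{Proof of Theorem~\ref{thm-main}}\label{sec:proof}

We argue by induction on $r$, beginning with $r=3$.

\subsection{The triangle-free case}\label{subsec:triangle}

Suppose that $G$ is a maximal triangle-free graph with vertex set $V$, where $|V|=n$, $\delta(G)\geq\frac n3$, and $\chi(G)\geq5$. Neighborhoods in $G$ are independent, so
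\begin{equation}\label{eq-four}
\text{no four neighborhoods cover $V$.}
\end{equation}
Set
\[
\kappa=\min\{|N(u,v)|: \text{$u$ and $v$ are distinct and nonadjacent}\}.
\]
Maximality gives $\kappa\geq1$. Let $Z$ be a smallest vertex set such that $G-Z$ is $3$-colorable, and let $V_1,V_2,V_3$ be the classes of a $3$-coloring of $G-Z$. The set $Z$ is not independent, because $\chi(G)\geq5$.

\begin{claim}\label{claim-Z}
We have $|Z|\leq\kappa$. Moreover, any two distinct nonadjacent vertices have a common neighbor outside $Z$.
\end{claim}

\begin{proof}
Take nonadjacent vertices $s,t$ with $|N(s,t)|=\kappa$, and let $w\in N(s,t)$. Then $N(w)$ is disjoint from $N(s)\cup N(t)$, and hence
\[
|N(s)\cup N(t)\cup N(w)|=d(s)+d(t)-\kappa+d(w)\geq n-\kappa.
\]
This union is $3$-colorable, so $|Z|\leq\kappa$. If $u,v$ are distinct and nonadjacent, then $|N(u,v)|\geq\kappa\geq|Z|$. Thus $N(u,v)\subseteq Z$ would force $Z=N(u,v)$, which is an independent set.
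\end{proof}

Fix a vertex $x\in Z$. A \emph{frame} is a hexagon $H=a_1b_2a_3b_1a_2b_3$ in $G$ such that
\[
a_i\in V_i\quad\text{and}\quad b_i\in V_i\cap N(x)\qquad\text{for } i=1,2,3.
\]
So $a_i$ is adjacent to $b_j$ exactly when $i\neq j$. This definition is invariant under permuting the indices $1,2,3$.

Frames exist. Indeed, the minimality of $Z$ implies that $x$ has a neighbor $b_i\in V_i$ for each $i$. For any such choice, $b_1,b_2,b_3$ are pairwise nonadjacent. Whenever $\{i,j,k\}=\{1,2,3\}$, Claim~\ref{claim-Z} provides a vertex $a_k\in N(b_i,b_j)\setminus Z$. This vertex must lie in $V_k$, and it differs from $b_k$ because it is adjacent to $b_i$. Any such choice of $a_1,a_2,a_3$ completes a frame.

Let $H$ be a frame. The neighbors of a vertex $v$ on $H$ form an independent set. Hence $d_H(v)\leq3$, and equality means that $v$ is adjacent to all of $a_1,a_2,a_3$ or to all of $b_1,b_2,b_3$. In that case $v$ has a neighbor in every color class, so $v\in Z$. It follows that the \emph{deficit}
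\[
f_H(v)=\begin{cases}3-d_H(v)&\text{if } v\in Z,\\ 2-d_H(v)&\text{if } v\notin Z\end{cases}
\]
is a nonnegative integer. The degrees of the six vertices of $H$ add up to at least $2n$, and therefore
\begin{equation}\label{eq-deficit}
\sum_{v\in V}f_H(v)=2n+|Z|-\sum_{h\in V(H)}d(h)\leq|Z|\leq\kappa.
\end{equation}

\begin{claim}\label{claim-complete}
Let $H$ be a frame and let $\{i,j,k\}=\{1,2,3\}$. Then every vertex of $N(a_j,a_k)$ is adjacent to every vertex of $N(b_i,b_j)$.
\end{claim}

\begin{proof}
We may take $(i,j,k)=(1,2,3)$. Suppose that $p\in N(a_2,a_3)$ and $p'\in N(b_1,b_2)$ are nonadjacent. They are distinct, since $a_3b_1$ is an edge, so the set $Y=N(p,p')$ has at least $\kappa$ vertices. A vertex $y\in Y$ is adjacent to none of $a_2,a_3,b_1,b_2$, and to at most one end of the edge $a_1b_3$. Thus $d_H(y)\leq1$ and $f_H(y)\geq1$. By~\eqref{eq-deficit}, the deficit is exactly $1$ on $Y$ and is $0$ elsewhere.

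Consequently, each vertex of $Y$ is adjacent to $a_1$ or $b_3$. Each vertex outside $Y$ has at least two neighbors on $H$, at most one of which is an end of the edge $a_3b_1$. So the neighborhoods of $a_1,a_2,b_2,b_3$ cover $V$, contrary to~\eqref{eq-four}.
\end{proof}

We say that a frame $H$ \emph{misses} a vertex $q$ if $q$ has no neighbor in $\{x,b_1,b_2,b_3\}$. By~\eqref{eq-four}, every frame misses some vertex.

\begin{claim}\label{claim-switch}
If a frame $H$ misses a vertex $q$, then
\begin{itemize}
\item[\textup{(i)}] $d_H(q)=0$, and
\item[\textup{(ii)}] some frame $H'$ misses a vertex $c$ with $d_{H'}(c)\geq1$.
\end{itemize}
\end{claim}

\begin{proof}
Note that $q\notin\{x,b_1,b_2,b_3\}$, since each of these four vertices is adjacent to another one. If $q$ were adjacent to two of $a_1,a_2,a_3$, then Claim~\ref{claim-complete} would make it adjacent to $x$. So $d_H(q)\leq1$ and $f_H(q)\geq1$. By~\eqref{eq-deficit}, fewer than $\kappa$ vertices other than $q$ have positive deficit. Hence each of the sets $N(q,x)$, $N(q,b_1)$, $N(q,b_2)$, $N(q,b_3)$ contains a vertex of deficit $0$.

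Choose $p\in N(q,x)$ with $f_H(p)=0$. As $p$ is adjacent to $x$, all its neighbors on $H$ are among $a_1,a_2,a_3$. If $p\notin Z$, let $b'=p$. If $p\in Z$, let $b'$ be any vertex of $N(q,x)\setminus Z$, which exists by Claim~\ref{claim-Z}. Permute the indices so that $b'\in V_1$. In both cases
\[
p\in N(a_2,a_3).
\]
Indeed, in the first case $p$ lies in $V_1$ and has two neighbors on $H$, and in the second case it has three.

Now choose $c\in N(q,b_1)$ with $f_H(c)=0$. Since $c$ and $p$ are both adjacent to $q$, they are nonadjacent. By Claim~\ref{claim-complete}, $c$ is therefore adjacent to neither $b_2$ nor $b_3$. It is also adjacent to neither $a_2$ nor $a_3$, because these are neighbors of $b_1$. But $d_H(c)\geq2$, so $c$ is adjacent to $a_1$.

Thus $q$ shares the neighbor $c$ with $a_1$, and the neighbor $p$ with $a_2$ and $a_3$. So $q$ is adjacent to none of $a_1,a_2,a_3$, which proves (i).

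For (ii), complete $b',b_2,b_3$ to a frame $H'$, keeping $a_1$ as the common neighbor of $b_2$ and $b_3$. The vertex $c$ shares the neighbor $b_1$ with $x$ and the neighbor $q$ with $b'$, and we have seen that it is not adjacent to $b_2$ or $b_3$. Hence $H'$ misses $c$, while $c$ is adjacent to $a_1\in V(H')$.
\end{proof}

Apply Claim~\ref{claim-switch}(ii) to any frame and any vertex that it misses. The resulting pair $H',c$ contradicts Claim~\ref{claim-switch}(i). This proves Theorem~\ref{thm-main} for $r=3$. \qed

\subsection{Extension to $K_r$-free graphs}\label{subsec:Kr}

For a vertex $v$ of a graph with vertex set $V$, write $M(v)=V\setminus N(v)$; in particular, $v\in M(v)$. The next lemma is a form of the decomposition theorem that \cite{LL} quotes from \cite{B01,GL}; see also \cite{Nik} for the strict inequality. We prove it, including the case of equality, so that the paper is self-contained. The estimate~\eqref{eq-Iprime} is adapted from \cite[Section~5]{LL}, which builds on \cite{GL}.

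\begin{lemma}\label{lem-reduction}
Let $r\geq4$, and let $G$ be a maximal $K_r$-free graph on $n$ vertices with $\delta(G)\geq\frac{2r-5}{2r-3}n$. Then $M(v)$ is independent for some vertex $v$.
\end{lemma}

\begin{proof}
Put $m=\frac{n}{2r-3}$, so that $|M(v)|\leq2m$ for every $v$. In particular, any set of at most $r-2$ vertices has at least $n-2m(r-2)=m>0$ common neighbors.

Suppose that no set $M(v)$ is independent, and let $\alpha$ be the independence number of $G$. Consider any maximum independent set $I$ and any $u\in I$. Then $I\subsetneq M(u)$, so $\alpha<2m$. Choose $w\in M(u)\setminus I$. Since $I$ is maximum, $w$ has a neighbor $w'\in I$, and $N(w')\neq N(u)$. This shows that
\begin{equation}\label{eq-twins}
\text{every maximum independent set contains two vertices with different neighborhoods.}
\end{equation}
Fix such $I,u,w,w'$, and let $J=M(u)\cap M(w)$.

By the maximality of $G$, the set $N(u,w)$ contains a clique of order $r-2$. For every such clique $T$ we have $N(T)\subseteq J$, as $G$ is $K_r$-free. In other words,
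\begin{equation}\label{eq-cover}
V=J\cup\bigcup_{t\in T}M(t).
\end{equation}
Hence $|J|\geq m$, and if $|J|=m$, then the $r-1$ sets on the right of~\eqref{eq-cover} are pairwise disjoint.

Choose greedily a clique $S\subseteq N(\{u,w,w'\})$ of order $r-4$, which is empty when $r=4$. Let $F=N(S\cup\{u,w\})$ and $I'=F\setminus M(w')$. Then
\[
|F|\geq n-2m(r-4)-(4m-|J|)=m+|J|\geq2m.
\]
The set $I$ lies in $M(w')$ and is disjoint from $F$, because $I\subseteq M(u)$. Therefore
\begin{equation}\label{eq-Iprime}
|I'|\geq|F|-(2m-\alpha)\geq\alpha+|J|-m.
\end{equation}
On the other hand, $I'$ is independent, since it consists of common neighbors of the clique $S\cup\{w,w'\}$ of order $r-2$. So $|J|=m$, and $I'$ is a maximum independent set.

As $|F|\geq2m>\alpha$, there is a vertex $y\in F\setminus I'$. If $t\in I'$ is adjacent to $y$, then $S\cup\{y,t\}$ is a clique of order $r-2$ in $N(u,w)$. The partition~\eqref{eq-cover} for this clique gives
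\begin{equation}\label{eq-Mt}
M(t)=V\setminus\Bigl(J\cup M(y)\cup\bigcup_{s\in S}M(s)\Bigr).
\end{equation}
At least one such $t$ exists, because $I'$ is maximum. For this $t$ we have $I'\subseteq M(t)$, so~\eqref{eq-Mt} shows that $y$ is adjacent to all of $I'$. Hence~\eqref{eq-Mt} holds for every $t\in I'$. Its right side does not depend on $t$, which contradicts~\eqref{eq-twins}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm-main}]
Let $r\geq4$, and let $G$ be a maximal $K_r$-free graph satisfying the degree condition. Take $v$ as in Lemma~\ref{lem-reduction}, and let $G'$ be the subgraph induced by $N(v)$. It is $K_{r-1}$-free and has $n'\geq\frac{2r-5}{2r-3}n$ vertices. Moreover,
\[
\delta(G')\geq n'-\frac{2n}{2r-3}\geq n'-\frac{2n'}{2r-5}=\frac{2(r-1)-5}{2(r-1)-3}\,n'.
\]
By induction, $G'$ is $r$-colorable. The independent set $M(v)$ needs one more color, so $\chi(G)\leq r+1$.
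\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The bound $r+1$ is attained for every $r\geq3$ by a known construction \cite{Hag,Nik}. Take the join of H\"aggkvist's graph with $r-3$ independent sets of order $19$. The result is $K_r$-free, has chromatic number $r+1$, and has $n=19r-28$ vertices, each of degree $n-19>\frac{2r-5}{2r-3}n$.

In Section~\ref{subsec:triangle}, the minimum degree enters only twice: in Claim~\ref{claim-Z} and in~\eqref{eq-deficit}. The argument bounds the chromatic number without describing the graph. In particular, it does not reprove the classification in \cite{BT,LPR}, or the results of \cite{LL} on minimum degree below the threshold. It also leaves open the following question from \cite{LL,LPR}.

\begin{problem}[\cite{LL,LPR}]
Which maximal triangle-free graphs on $n$ vertices have minimum degree exactly $\frac n3$?
\end{problem}

\end{document}
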